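\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fowler asymptotics for critical systems]{The sharp range of Fowler asymptotics for singular solutions to critical elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

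\begin{abstract}
We consider strongly coupled critical elliptic systems with a matrix potential in a punctured Riemannian ball. Caju, do \'O and Silva Santos proved that positive singular solutions are asymptotic to Fowler-type solutions in dimensions $n\le5$, for two equations and under two hypotheses on the potential. We prove this for $n\le 6$, for any number of equations and any $C^1$ potential, with the optimal rate, and we show that it is false for every $n\ge7$. For fully coupled cooperative potentials in dimensions $n\geq 7$ we find the exact threshold: the asymptotics hold below the potential of the conformal Laplacian, while above it there is always an infinite tower of bubbles. For the Yamabe system, which lies on the threshold, they hold up to dimension $29$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth metric $g$ on the unit ball $B_1\subset\R^n$, $n\ge3$, an integer $d\ge1$, and a $C^1$ map $A$ from $B_1$ to the real $d\times d$ matrices. We study the behavior at the origin of solutions $\U=(u_1,\dots,u_d)\in C^2(\Omega)$ of
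\begin{equation}\label{S}
-\Delta_g u_i+\sum_{j=1}^dA_{ij}(x)u_j=\frac{n(n-2)}4|\U|^{\frac4{n-2}}u_i\quad\text{in }\Omega=B_1\setminus\{0\}.
\end{equation}
Inequalities between vectors are meant componentwise, and so are the words \emph{positive} and \emph{nonnegative}. The origin is \emph{removable} if $\U$ is bounded near it. Following \cite{CDS}, $\U$ is \emph{singular} if $|\U(x)|\to\infty$ as $x\to0$. Near the origin $x$ always denotes geodesic normal coordinates.

Let $R_g$ be the scalar curvature, and put
\[
\kappa=\frac{n-2}{4(n-1)},\qquad A_0=A(0)-\kappa R_g(0)Id,\qquad \Sp^{d-1}_+=\{\Lambda\in\R^d:|\Lambda|=1,\ \Lambda\ge0\}.
\]
Three conditions on the potential will be discussed. The first two come from \cite{CDS}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $A_{ij}\le0$ whenever $i\ne j$.
\item\label{H2} If $n=5$, then $A=f\,Id+O(|x|)$ for a scalar $C^2$ function $f$.
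\item\label{H3} There is no $\Lambda\in\Sp^{d-1}_+$ with $A_0\Lambda\ge0$.
\end{enumerate}
For instance, \ref{H3} holds if $A_0$ is negative definite.

The models for the singularity solve the limit system
\begin{equation}\label{LS}
\Delta\U+\frac{n(n-2)}4|\U|^{\frac4{n-2}}\U=0\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
A \emph{Fowler solution} is a positive radial singular solution $u_0$ of \eqref{LS} with $d=1$. A \emph{Fowler-type solution} is a map $u_0\Lambda$ with $\Lambda\in\Sp^{d-1}_+$. The main theorem of R. Caju, J. M. do \'O and A. Silva Santos \cite[Theorem 1.3]{CDS} assumes that $3\le n\le5$, $d=2$, and that $A$ is symmetric and satisfies \ref{H1} and \ref{H2}. It states that each positive singular solution is $(1+O(|x|^\alpha))$ times a Fowler-type solution, for some $\alpha>0$. We prove the following.

\begin{theorem}[Main Result]\label{main}
Let $\U$ be a nonnegative solution of \eqref{S} for which the origin is not removable. Suppose that one of the following holds:
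\begin{enumerate}[label=\rm(\alph*)]
\item $3\le n\le5$;
\item $n=6$ and $\U$ is singular;
\item $n\ge6$ and $A$ satisfies \ref{H3};
\item $6\le n\le29$ and $A=\kappa R_g\,Id$.
\end{enumerate}
Then there is a Fowler-type solution $u_0\Lambda$ such that
\begin{equation}\label{asym}
\U(x)=u_0(x)\big(\Lambda+O(|x|)\big)\quad\text{as }x\to0.
\end{equation}
If in addition $\U$ is positive and \ref{H1} holds, then $\Lambda$ is positive, so that $u_i=(1+O(|x|))\Lambda_iu_0$ for every $i$.
\end{theorem}

By (a) and (b), singular solutions have Fowler asymptotics for $3\le n\le6$, with no structural hypothesis on $A$ and with $\alpha=1$. This exponent is optimal (Remark \ref{rate}). So is the range of dimensions, by our second result.

\begin{theorem}[Infinite Towers]\label{tower}
Let $n\ge7$ and let $g$ be arbitrary. Suppose that $A(0)$ is symmetric, that its lowest eigenvalue $\lambda_1$ is simple with a positive eigenvector, and that $\lambda_1>\kappa R_g(0)$. Then, in some punctured ball about the origin, \eqref{S} has a positive singular solution with
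\[
0=\liminf_{x\to0}|x|^{\frac{n-2}2}|\U(x)|<\limsup_{x\to0}|x|^{\frac{n-2}2}|\U(x)|<\infty .
\]
\end{theorem}

Apply this with $d=1$, multiply the solution by a positive unit vector, and dilate the ball. It follows that the theorem of \cite{CDS} fails for every $n\ge7$, even when $g$ is flat and $A$ is a constant multiple of the identity. Together, the two theorems locate the threshold in all high dimensions.

\begin{corollary}[Threshold]\label{thr}
Let $n\ge7$. Suppose that $d=1$, or that $A(0)$ is symmetric and irreducible with nonpositive off-diagonal entries. Let $\lambda_1$ be the lowest eigenvalue of $A(0)$. If $\lambda_1<\kappa R_g(0)$, every positive singular solution defined near the origin satisfies \eqref{asym}. If $\lambda_1>\kappa R_g(0)$, there is one that is asymptotic to no Fowler-type solution.
\end{corollary}

Indeed, by the Perron--Frobenius theorem $\lambda_1$ is simple with a positive eigenvector $\Lambda^*$. If $\lambda_1<\kappa R_g(0)$, then $A_0\Lambda\cdot\Lambda^*<0$ for all $\Lambda\in\Sp^{d-1}_+$, which gives \ref{H3}.

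Finally, the word ``singular'' cannot be dropped from (b).

\begin{proposition}\label{six}
Let $n=6$ and let $g$ be flat. There is $h\in C^\infty(B_1)$ such that \eqref{S} with $A=h\,Id$ has a positive solution with $\liminf_{x\to0}|\U|<\infty$ and $\limsup_{x\to0}|x|^2|\U|=\infty$.
\end{proposition}

For the scalar Yamabe equation, that is, $d=1$ and $A=\kappa R_g$, the problem is well understood. The flat case is due to L. Caffarelli, B. Gidas and J. Spruck \cite{CGS}, and was refined by N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen \cite{KMPS}. General metrics were treated by F. C. Marques \cite{Ma} for $n\le5$ and by J. Xiong and L. Zhang \cite{XZ} for $n=6$; see also \cite{HXZ}. Recently Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang reached $n\le29$ in \cite{HJ1} and gave counterexamples for $n\ge30$ in \cite{HJ2}. Thus case (d) with $d=1$ is their theorem, and the range in (d) is sharp. These results concern one equation with the geometric potential. For systems, M. Ghergu, S. Kim and H. Shahgholian \cite{GKS} studied the flat case with $A=0$ in all dimensions. With a general metric and potential, the only earlier asymptotic theorem that we know is that of \cite{CDS}.

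The special roles of dimension six and of the potential $\kappa R_g$ are familiar from the compactness theory for smooth solutions, developed by O. Druet, E. Hebey and J. V\'etois \cite{Dr,DH,DHV}. Towers of finitely many bubbles in dimensions $n\ge7$ were built for perturbed Yamabe equations by F. Morabito, A. Pistoia and G. Vaira \cite{MPV} and by B. Premoselli \cite{Pr}. For other scalar equations in flat space, singular solutions without Fowler asymptotics appear in \cite{CL,CR}.

The proof of Theorem \ref{main} has the same three stages as in \cite{KMPS,Ma,CDS}: an upper bound, a lower bound, and convergence. The first two are the following statements.

\begin{theorem}\label{upper}
Under the hypotheses of Theorem \ref{main}, $|\U(x)|\le C|x|^{\frac{2-n}2}$ near the origin.
\end{theorem}

\begin{theorem}\label{lower}
Under the hypotheses of Theorem \ref{main}, the Pohozaev invariant $P(\U)$, defined in Section \ref{poh}, is negative, and $|\U(x)|\ge c|x|^{\frac{2-n}2}$ near the origin for some $c>0$.
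\end{theorem}

Moving planes are not suited to noncooperative potentials. We instead subtract a bubble from the solution and test the resulting equation against Jacobi fields. For the scalar upper bound this strategy is due to \cite{HJ1}, where it rests on the convexity of $u^{(n+2)/(n-2)}$. For systems the nonlinear remainder has no sign. We show that its negative part is negligible, and we use rotations of the target as well as dilations. The outcome is a vector balancing law, Proposition \ref{bal}. It tolerates errors that are small in $L^1$, so it can also be applied to a solution cut off at a neck. In this way it yields both bounds.

\begin{remark}
For $n\ge7$ we do not decide the case $\lambda_1=\kappa R_g(0)$ of Corollary \ref{thr}, apart from {\rm(d)}. Both behaviors occur in that case, by \cite{CGS} and \cite{HJ2}. Nor do we claim that \ref{H3} is necessary for potentials outside the class of the corollary.
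\end{remark}

Section \ref{lim} collects facts about the limit system and its Jacobi fields. Theorems \ref{upper} and \ref{lower} are proved in Section \ref{ball}, and Theorem \ref{main} in Section \ref{conv}. Section \ref{ex} contains the proofs of Theorem \ref{tower} and Proposition \ref{six}.

\section{The limit system and its Jacobi fields}\label{lim}

Throughout the paper
\[
\delta=\frac{n-2}2,\quad p=\frac{n+2}{n-2},\quad c_n=\frac{n(n-2)}4,\quad F(\U)=c_n|\U|^{p-1}\U,\quad \jy=(1+|y|^2)^{1/2}.
\]
We fix a smooth function $0\le\chi\le1$ on $\R^n$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$. The \emph{residual} of a map $W$ is $-\Delta_gW+AW-F(W)$, computed with the metric and potential at hand.

\subsection{Classification}
Let $\omega(y)=\big(2/(1+|y|^2)\big)^\delta$. A \emph{bubble} is a map $\mu^{-\delta}\omega((x-\xi)/\mu)\Lambda$ with $\mu>0$, $\xi\in\R^n$ and $\Lambda\in\Sp_+^{d-1}$.

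We use the cylindrical variables $t=-\log|x|$, $\theta=x/|x|$ and $\V(t,\theta)=|x|^\delta\U(x)$. In these variables Fowler solutions are the positive solutions of $v''-\delta^2v+c_nv^p=0$ whose energy
\[
\mathcal H(v,v')=\tfrac12\big(v'^2-\delta^2v^2+\delta^2v^{p+1}\big)
\]
is negative. They are periodic, and the energy determines them up to translation. One of them is constant; it is the nondegenerate minimum point of $\mathcal H$. All of them satisfy $|v'|<\delta v$. See \cite{KMPS}.

\begin{theorem}[\cite{DHV,CDS,GKS}]\label{class}
A nonnegative $C^2$ solution of \eqref{LS} is zero, a bubble, or a Fowler-type solution.
\end{theorem}

When the origin is removable this is \cite[Proposition 1.1]{DHV}. Otherwise the solution is radial by \cite[Section 4]{GKS}, and the argument of \cite{CDS} applies for any $d$. Namely, $\V$ is bounded by conservation of energy, a component $v_j\not\equiv0$ is positive, and $(v_i/v_j)'=c/v_j^2$ for a constant $c$. Since $v_i/v_j\ge0$ on $\R$, we must have $c=0$.

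\subsection{Jacobi fields along a bubble}
For a unit vector $\Lambda$ let
\[
\Lc_\Lambda\phi=-\Delta\phi-F'(\omega\Lambda)\phi,\qquad F'(\omega\Lambda)\phi=\omega^{p-1}\big(c_n\phi+n(\phi\cdot\Lambda)\Lambda\big).
\]
Set $Z=-\delta\omega-y\cdot\nabla\omega=\delta\frac{|y|^2-1}{|y|^2+1}\omega$. Let $\K_\Lambda$ be the span of $Z\Lambda$, of the $\partial_j\omega\,\Lambda$, and of the $\omega e$ with $e\perp\Lambda$. These fields come from dilations, translations and rotations of the target, so $\Lc_\Lambda$ annihilates them.

\begin{lemma}\label{ker}
{\rm(i)} Every bounded solution of $\Lc_\Lambda\phi=0$ in $\R^n$ lies in $\K_\Lambda$.

{\rm(ii)} There is a matrix kernel $G_\Lambda$, continuous in $\Lambda$, with $|G_\Lambda(y,z)|\le C|y-z|^{2-n}$ and the following property. If $\omega f\in L^1$ and $\int f\cdot\Psi=0$ for all $\Psi\in\K_\Lambda$, then $\phi=\int G_\Lambda(\cdot,z)f(z)dz$ solves $\Lc_\Lambda\phi=f$.
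\end{lemma}

\begin{proof}
Under stereographic projection $\Lc_\Lambda(\omega\hat\phi)=\omega^p\hat\Lc\hat\phi$, where $\hat\Lc\hat\phi=-\Delta_{\Sp^n}\hat\phi-n(\hat\phi\cdot\Lambda)\Lambda$. The kernel of $\hat\Lc$ is $\omega^{-1}\K_\Lambda$.

If $\phi$ is a bounded solution, then $\hat\phi=O(\operatorname{dist}^{2-n})$ at the pole, so $\hat\Lc\hat\phi$ is a vector $b$ times the Dirac mass there. The values at the pole of the elements of $\ker\hat\Lc$ fill $\R^d$. Pairing with them gives $b=0$, and (i) follows.

For (ii) take $G_\Lambda(y,z)=\omega(y)\omega(z)\hat G(y,z)$, where $\hat G$ is the Green kernel of $\hat\Lc$ on the orthogonal complement of its kernel. We have $|\hat G|\le C\operatorname{dist}^{2-n}$, and the chordal distance satisfies $\operatorname{dist}^{n-2}=\omega(y)\omega(z)|y-z|^{n-2}$.
\end{proof}

\subsection{Bubbles as approximate solutions}\label{app}
Fix a smooth orthonormal frame near the origin that agrees at $0$ with the coordinate frame, and let $X(y)=\exp_\xi(\mu y)$. The \emph{rescaling} of $\U$ with center $\xi$ and scale $\mu$ is $\mu^\delta\U\circ X$. It solves \eqref{S} for the metric $\tilde g=\mu^{-2}X^*g$ and the potential $\mu^2A\circ X$. For radial $\psi$, the expansion of the volume element gives
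\begin{equation}\label{rad}
\Delta_{\tilde g}\psi=\Delta\psi-\Big(\frac{\mu^2}{3|y|}\operatorname{Ric}_\xi(y,y)+O(\mu^3|y|^2)\Big)\psi'.
\end{equation}
Hence the residual of $\omega\Lambda$ is
\begin{equation}\label{res}
\mu^2E_{\xi,\Lambda}+O(\mu^3|y|\omega),\qquad E_{\xi,\Lambda}=\omega A(\xi)\Lambda+\frac{\omega'}{3|y|}\operatorname{Ric}_\xi(y,y)\Lambda .
\end{equation}
In particular it is $O(\mu^2\omega)$.

Let $n\ge5$, and put $I_1=c_n\int\omega^p$ and $I_2=\int\omega^2$. With $s=|y|^2/\jy^2$ we have $Z=\delta(2s-1)\omega$ and $|y|\omega'=-2\delta s\omega$. The Beta integral gives $\int s\omega^2=\frac n{2(n-2)}I_2$ and $\int s^2\omega^2=\frac{n(n+2)}{4(n-1)(n-2)}I_2$. So $\int\omega Z=I_2$ and $\int|y|\omega'Z=-3n\kappa I_2$, and therefore
\begin{equation}\label{mom}
\int_{\R^n}E_{0,\Lambda}\cdot Z\Lambda=I_2\,A_0\Lambda\cdot\Lambda,\qquad \int_{\R^n}E_{0,\Lambda}\cdot\omega e=I_2\,A_0\Lambda\cdot e\quad(e\perp\Lambda).
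\end{equation}
Also $pc_n\int\omega^{p-1}Z=\delta I_1$, by an integration by parts.

In case (d), and nowhere else, we need the corrected bubbles of M. Khuri, F. C. Marques and R. Schoen \cite{KMS}. Let $n\ge6$. Let $\mathcal P_m$ be the space of symmetric trace-free matrices $H(y)$ of homogeneous polynomials of degree $m$ with $H(y)y=0$. By \cite[Section 4]{KMS}, for $2\le m\le\delta$ there is a linear map $H\mapsto z_H$ on $\mathcal P_m$ such that $z_H(0)=0$, $\nabla z_H(0)=0$ and
\begin{equation}\label{corr}
\Delta z_H+pc_n\omega^{p-1}z_H=\kappa\omega\sum_{i,j}\partial_i\partial_jH_{ij},\qquad|\nabla^lz_H|\le C|H|\jy^{m+2-n-l}\quad(l\le2).
\end{equation}
Here $|H|$ is the norm of the coefficients. Extend $z_H$ linearly to sums over $m$. For $g_t=e^{tH}$ we have $\Delta_{g_t}\omega=\Delta\omega$ and $R_{g_t}=t\sum\partial_i\partial_jH_{ij}+O(t^2)$. Hence, at each point,
\begin{equation}\label{E2}
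(-\Delta_{g_t}+\kappa R_{g_t})(\omega+tz_H)-c_n(\omega+tz_H)^p=t^2E^{(2)}_H+O(t^3),
\end{equation}
where $E^{(2)}_H$ is quadratic in $H$. If $\deg H\le\delta/2$, then $|E_H^{(2)}|\le C|H|^2\jy^{\delta-n}$, which is integrable against $\omega$.

\begin{theorem}[\cite{KMS,HJ1}]\label{pos}
If $6\le n\le29$, the quadratic form $\mathcal Q(H)=-\int_{\R^n}E^{(2)}_HZ\,dy$ is positive definite on $\bigoplus_{2\le m\le\delta/2}\mathcal P_m$.
\end{theorem}

Up to a positive factor, $\mathcal Q$ is the Pohozaev quadratic form of \cite{KMS}, written as a second variation as in \cite[Section 3]{HJ1}. Its positivity is proved in \cite[Appendix A]{KMS} for $n\le24$, and in \cite[Appendix A]{HJ1} for $25\le n\le29$ and degrees at most six. Note that $\delta/2<7$ when $n\le29$.

\subsection{Jacobi fields along a Fowler-type solution}
On the cylinder, the linearization of \eqref{LS} at a Fowler-type solution $v\Lambda$ is $\mathcal J=\partial_t^2+\Delta_\theta-\delta^2+F'(v\Lambda)$.

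\begin{lemma}\label{jac}
Let $\Phi$ be a $C^2$ map with mean zero on every sphere $\{t\}\times\Sp^{n-1}$.

{\rm(i)} If $\mathcal J\Phi=0$ on $\R\times\Sp^{n-1}$ and $|\Phi|\le Ce^{3|t|/4}$, then $\Phi=0$.

{\rm(ii)} If $\Phi$ is bounded and $\mathcal J\Phi=O(e^{-3t/2})$ for $t\ge t_0$, then $|\Phi|+|\nabla\Phi|=O(e^{-t})$.
\end{lemma}

\begin{proof}
Let $\varrho(t)=\|\Phi(t,\cdot)\|_{L^2}$ and $q=n-1+\delta^2-pc_nv^{p-1}$. Where $\varrho>0$ we have $\varrho\varrho''\ge\int\Phi\cdot\Phi_{tt}$. The Poincar\'e inequality on $\Sp^{n-1}$ then gives $-\varrho''+q\varrho\le\|\mathcal J\Phi(t,\cdot)\|_{L^2}$.

The translation Jacobi fields $\psi^\pm=e^{\pm t}(\delta v\pm v')\asymp e^{\pm t}$ of \cite{KMPS} are positive solutions of $\psi''=q\psi$. So the maximum principle holds on bounded intervals. In case (i) it gives $\varrho\le\eps(\psi^++\psi^-)$ for every $\eps>0$. In case (ii) let
\[
b(t)=\psi^-(t)\int_{t_0}^t\psi^+(s)e^{-3s/2}ds+\psi^+(t)\int_t^\infty\psi^-(s)e^{-3s/2}ds=O(e^{-t}).
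\]
Then $-b''+qb$ is a positive constant times $e^{-3t/2}$. Hence $\varrho\le C(b+\psi^-)+\eps\psi^+$ for every $\eps>0$, with $C$ independent of $\eps$. So $\varrho=O(e^{-t})$, and interior estimates finish the proof.
\end{proof}

\section{The coupled system near the puncture}\label{ball}

In this section and the next, $\U$ is as in Theorem \ref{main} and $u=u_1+\dots+u_d\asymp|\U|$. The first lemma is the analogue of \cite[Lemma 2.1]{CGS}.

\begin{lemma}\label{dist}
We have $\U\in L^p_{loc}(B_1)$, the system \eqref{S} holds in the sense of distributions in $B_1$, and $\liminf_{x\to0}|\U(x)|>0$.
\end{lemma}

\begin{proof}
Adding the equations gives $-\Delta_gu+Ku\ge cu^p$ with constants $K,c>0$. So $u>0$ in $\Omega$. Let $\eta$ be a fixed cutoff function times $1-\chi(x/\eps)$, and let $m=(n+2)/2$, so that $m-2=m/p$. Testing with $\eta^m$ and using H\"older's inequality, we get
\[
\int u^p\eta^m\le C\int\big(1+|\nabla\eta|^2+|\nabla^2\eta|\big)^{m/2}\le C(1+\eps^{n-m}).
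\]
Thus $u\in L^p_{loc}$. By H\"older's inequality again, $\eps^{-2}\int_{|x|<2\eps}u\to0$, so the system holds across the origin. The last assertion follows from the maximum principle for $-\Delta_g+K$ in a small ball.
\end{proof}

\subsection{A balancing law}
We work in rescaled variables. Let $\rho_k\to0$, $L_k=\rho_k/\mu_k\to\infty$ and $D_k=\{|y|<L_k\}$. Let $(g_k)_{ij}(y)=(\hat g_k)_{ij}(\mu_ky)$, where the $\hat g_k$ are smooth metrics written in normal coordinates and bounded in $C^3$. Let $A_k$ be potentials with $|A_k|\le C\mu_k^2$. Integrals over $D_k$ and $\partial D_k$ are taken with respect to $g_k$; note that $dv_{g_k}=(1+O(\rho_k^2))dy$. For a radial function $\psi$ we write $\psi^\circ=\psi-\psi(L_k)$.

\begin{proposition}\label{bal}
Let $W_k=\omega_k\Lambda_k$ have residual $E_k$, where $\Lambda_k\to\Lambda$ are unit vectors, $\omega_k\in C^2(\overline{D_k})$, and $\omega_k/\omega\to1$ uniformly on $D_k$. Let $V_k\in L^p(D_k)$ be nonnegative and $C^2$ near $\partial D_k$, with distributional residual $E_k'\in L^1$. Assume that
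\begin{enumerate}[label=\rm(\roman*)]
\item $V_k\to\omega\Lambda$ in $L^1_{loc}(\R^n)$, and $\limsup_k\sup_{|y|<R}|V_k|<\infty$ for each $R$;
\item $\int_{|y|<1}(V_k-W_k)\cdot\Psi\,dy=0$ for all $\Psi\in\K_\Lambda$;
\item $|V_k|\ge\beta_k>0$ for $\frac9{10}L_k\le|y|\le L_k$, where $L_k^{2-n}+\|E_k'\|_{L^1}=o(\beta_k)$.
\end{enumerate}
Set $\eps_k=\int_{D_k}|E_k|\omega$. Then $\beta_k\le C\eps_k$ for large $k$. Moreover, there are vectors $m_k\ge0$ such that
\begin{equation}\label{law}
\int_{D_k}(E_k\cdot e)\,\psi^\circ=m_k\cdot e+o(\eps_k)
\end{equation}
both for $\psi=Z/\delta$, $e=\Lambda_k$, and for $\psi=\omega$ and all unit vectors $e\perp\Lambda_k$.
\end{proposition}

\begin{proof}
We omit the index $k$, except on $\Lambda_k$. Let $\phi=V-W$ and $Q=F(V)-F(W)-F'(\omega\Lambda_k)\phi$. Then
\begin{equation}\label{feq}
f:=-\Delta_g\phi=F'(\omega\Lambda_k)\phi+Q-A\phi-E+E'.
\end{equation}
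We measure $\phi$ by the two finite quantities
\[
N=\int_D|f|\omega^\circ+\int_{\partial D}|\phi||\omega'|,\qquad M=\sup_{1\le R\le L}R^{-n}\int_{|y|<R}|\phi|.
\]
Summing over dyadic annuli gives, for every $R\ge0$,
\begin{equation}\label{dy}
\mu^2\int_D\omega|\phi|\le C\rho^2M,\quad\ \int_{R<|y|<L}\omega^p|\phi|\le\frac{CM}{1+R^2},\quad\ L^{2-n}\int_D\omega^{p-1}|\phi|=o(M).
\end{equation}

\claim{1} $c\beta\le M\le CN$.

The first inequality follows from (iii), since $|W|\le CL^{2-n}$ for $|y|\ge\frac9{10}L$. For the second, let $\psi_R=(R^2+|y|^2)^{-\delta}$ with $1\le R\le L$. Kato's inequality $-\Delta_g|\phi_i|\le|f_i|$, tested with $\psi_R^\circ\ge0$, gives
\[
\int_D|\phi_i|(-\Delta_g\psi_R)\le\int_D|f_i|\psi_R^\circ+\int_{\partial D}|\phi_i||\psi_R'|\le N.
\]
Here we used $|\psi_R'|\le|\omega'|$, which implies $\psi_R^\circ\le\omega^\circ$. By \eqref{rad}, $-\Delta_g\psi_R\ge cR^{-n}1_{\{|y|<R\}}-C\mu^2\omega$. So \eqref{dy} yields $M\le CN+C\rho^2M$, and the claim follows.

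In particular $\phi/N$ and $\Delta_g\phi/N$ are bounded in $L^1_{loc}$. Hence $\phi/N$ is bounded in $W^{1,s}_{loc}$ for $s<n/(n-1)$.

\claim{2} $\int_D|Q|\omega^\circ\le C(N+\eps)$, and $\int_{|y|<R}|Q|=o(N)$ for each fixed $R$. The negative parts of the components satisfy $\int_DQ_i^-\omega^\circ=o(N)$.

The first bound follows from \eqref{feq}, \eqref{dy} and Claim 1. Next,
\[
|Q|\le|\phi|\int_0^1|F'(W+t\phi)-F'(\omega\Lambda_k)|\,dt.
\]
By (i) the last factor is locally bounded and tends to zero locally in measure. H\"older's inequality gives the second bound. Finally,
\[
Q_i\ge-C\omega^{p-1}|\phi|\quad\text{on }D.
\]
Where $|\phi|\le\omega$, this is the mean value theorem. Where $|\phi|\ge\omega$, it holds because $F(V)\ge0$ and $|F(W)|\le C\omega^{p-1}|\phi|$. Therefore $\int_DQ_i^-\omega^\circ\le o(N)+CR^{-2}N$ for each fixed $R$, and the claim is proved.

Now define
\[
m=\int_DQ^+\omega^\circ+\int_{\partial D}V|\omega'|\ge0 .
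\]

\claim{3} The identity \eqref{law} holds with error $o(N+\eps)$.

In both cases $\psi e\in\K_{\Lambda_k}$. Green's formula, \eqref{rad} and \eqref{dy} give
\[
\int_D(f\cdot e)\psi^\circ-\int_{\partial D}(\phi\cdot e)\psi'=\int_D(\phi\cdot e)(-\Delta_g\psi)=\int_D\big(F'(\omega\Lambda_k)\phi\cdot e\big)\psi+o(N).
\]
Insert \eqref{feq}. Since $|\psi-\psi^\circ|\le CL^{2-n}$, the terms containing $F'$ cancel up to $o(N)$, by \eqref{dy}. The terms containing $A\phi$ and $E'$ are $o(N)$, and so is $\int_{\partial D}|W||\psi'|\le CL^{2-n}$. Hence
\[
\int_D(Q\cdot e)\psi^\circ-\int_{\partial D}(V\cdot e)\psi'=\int_D(E\cdot e)\psi^\circ+o(N).
\]
A direct computation shows that $|\psi'-\omega'|\le C\jy^{-2}|\omega'|$, and so $|\psi^\circ-\omega^\circ|\le C\jy^{-2}\omega^\circ$. By Claim 2 we may therefore replace $\psi$ by $\omega$, and then $Q$ by $Q^+$, on the left-hand side at a cost of $o(N+\eps)$.

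\claim{4} $N\le C\eps$.

Otherwise $\eps=o(N)$ along a subsequence. Claim 3 then gives $m=o(N)$. By Claim 2 and the definition of $m$, it follows that $\int_D|Q|\omega^\circ+\int_{\partial D}|\phi||\omega'|=o(N)$. Returning to \eqref{feq}, we obtain
\begin{equation}\label{nz}
N\le C\int_D\omega^p|\phi|+o(N),
\end{equation}
and a subsequence of $\phi/N$ converges in $L^1_{loc}$ to a solution $\phi_\infty$ of $\Lc_\Lambda\phi_\infty=0$. By \eqref{nz} and the second estimate in \eqref{dy}, $\phi_\infty\ne0$.

By Claim 1, the averages of $|\phi_\infty|$ over the balls $\{|y|<R\}$, $R\ge1$, are bounded. Since $\omega^{p-1}=O(\jy^{-4})$, interior estimates on balls of radius $\jy/2$ show that $\phi_\infty$ is bounded. Thus $\phi_\infty\in\K_\Lambda$ by Lemma \ref{ker}, and (ii) forces $\phi_\infty=0$. This contradiction proves Claim 4.

The proposition follows from Claims 1, 3 and 4.
\end{proof}

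\subsection{The upper bound}
Consider points $x_k$ and positive numbers $\mu_k,\rho_k$ with $\rho_k\to0$, $\mu_k/\rho_k\to0$ and $|x_k|\le\rho_k/2$. Consider also nonnegative maps $\U_k\in L^p_{loc}(B_1)$ that agree with $\U$ for $|x|\ge\rho_k/4$ and have distributional residual $\mathcal E_k\in L^1$. Set
\[
\beta_k=\mu_k^\delta\min\{|\U(x)|:\rho_k/4\le|x|\le2\rho_k\}.
\]
By Lemma \ref{dist}, $\beta_k\ge c\mu_k^\delta$. We call these data a \emph{concentrating sequence} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} the rescalings of $\U_k$ with center $x_k$ and scale $\mu_k$ are uniformly bounded on each compact set for large $k$, and converge in $L^1_{loc}$ to $\omega\Lambda$ for some $\Lambda\in\Sp_+^{d-1}$;
\item\label{C2} $(\mu_k/\rho_k)^{n-2}+\mu_k^{-\delta}\|\mathcal E_k\|_{L^1}=o(\beta_k)$.
\end{enumerate}
The next proposition is the only place where hypotheses (a)--(d) are used.

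\begin{proposition}\label{none}
There is no concentrating sequence.
\end{proposition}

\begin{proof}
Suppose that there is one. To a center $\xi$, a scale $\mu$ and a unit vector $\Lambda'$ we attach maps $V_k$ and $W_k$. In cases (a)--(c), $V_k$ is the rescaling of $\U_k$, and $W_k=\omega\Lambda'$.

In case (d) let $\nu=\lfloor\delta\rfloor+1$. By \cite[Theorem 5.1]{LP} and its proof, there are metrics $g^\xi=\varphi_\xi^{p-1}g$, depending smoothly on $\xi$, such that $\varphi_\xi(\xi)=1$ and $\det g^\xi=1+O(|x|^\nu)$ in $g^\xi$-normal coordinates at $\xi$. Division by $\varphi_\xi$ turns \eqref{S} into the same system for $g^\xi$ and $\kappa R_{g^\xi}Id$. We let $V_k$ be the rescaling of $\U_k/\varphi_\xi$ with respect to $g^\xi$, and $g_k$ the rescaled metric. The Taylor polynomial $\hat H_k$ of degree $\nu-1$ of $\log g_k$ lies in $\bigoplus_{2\le m\le\delta}\mathcal P_m$, and its part of degree $m$ has norm $O(\mu^m)$. We take $W_k=(\omega+z_{\hat H_k})\Lambda'$. By \eqref{corr}, $|z_{\hat H_k}|\le C\rho_k^2\omega$ for $|y|\le\rho_k/\mu$.

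Now take $\xi=\exp_{x_k}(\mu_k\zeta)$ and $\mu=e^s\mu_k$, with $(\zeta,s,\Lambda')$ near $(0,0,\Lambda)$. In $L^1(\{|y|<1\})$, the map $V_k-W_k$ depends continuously on these parameters and converges, uniformly in them, to
\[
e^{\delta s}\omega(\zeta+e^sy)\Lambda-\omega(y)\Lambda'.
\]
This limit vanishes at $(0,0,\Lambda)$, and its differential there is an isomorphism onto $\K_\Lambda$. By Brouwer degree there are parameters $(\zeta_k,s_k,\Lambda_k)\to(0,0,\Lambda)$ for which hypothesis (ii) of Proposition \ref{bal} holds. We use them, and call the new scale $\mu_k$ again. Hypotheses (i) and (iii), with $\beta_k/2$ in place of $\beta_k$, follow from \ref{C1} and \ref{C2}. Thus \eqref{law} holds, and
\begin{equation}\label{key}
c\mu_k^\delta\le\beta_k\le C\eps_k.
\end{equation}

\emph{Case} (a). By \eqref{res}, $\eps_k\le C\mu_k^2\int_{D_k}\omega^2$. This is $O(\mu_k)$, $O(\mu_k^2|\log\mu_k|)$ and $O(\mu_k^2)$ for $n=3,4,5$ respectively. In each case it is $o(\mu_k^\delta)$, contrary to \eqref{key}.

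\emph{Case} (b). Here $\eps_k\le C\mu_k^2=C\mu_k^\delta$, while $\beta_k/\mu_k^\delta\to\infty$ because $\U$ is singular. This again contradicts \eqref{key}.

\emph{Case} (c). We have $\eps_k\le C\mu_k^2$. By \eqref{law}, \eqref{res}, \eqref{mom} and dominated convergence, $m_k/(I_2\mu_k^2)$ tends to a vector $m\ge0$. This vector satisfies $\delta\,m\cdot\Lambda=A_0\Lambda\cdot\Lambda$, and $m\cdot e=A_0\Lambda\cdot e$ for $e\perp\Lambda$. Hence
\[
A_0\Lambda=m+(\delta-1)(m\cdot\Lambda)\Lambda\ge0,
\]
contrary to \ref{H3}.

\emph{Case} (d). Let $H_k$ be the part of $\hat H_k$ of degree at most $\delta/2$. Put $h_1=\sum_m|H_k^{(m)}|\jy^m$, where $H_k^{(m)}$ are its homogeneous parts, and $h_2=(\mu_k\jy)^{\nu/2}$. Every integer greater than $\delta/2$ is at least $\nu/2$. So on $D_k$ we have $h_1=O(\rho_k^2)$, $\hat H_k-H_k=O(h_2)$ and $\log g_k-\hat H_k=O(h_2^2)$. In the last two bounds, each of the first two derivatives gains a factor $\jy^{-1}$. Taylor's formula, \eqref{corr} and \eqref{E2} give
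\[
|E_k-E^{(2)}_{H_k}\Lambda_k|\le C\big(\rho_k^2h_1^2+h_1h_2+h_2^2\big)\jy^{-n}.
\]
Since $h_1\le C|H_k|\jy^{\nu/2}$ and $\delta<\nu<n-2$, we obtain
\[
\int_{D_k}|E_k-E^{(2)}_{H_k}\Lambda_k|\,\omega\le C\big(\rho_k^2|H_k|^2+|H_k|\mu_k^{\nu/2}+\mu_k^\nu\big)=o\big(|H_k|^2+\mu_k^\delta\big).
\]
With \eqref{key} this gives $\mu_k^\delta\le C|H_k|^2$ and $\eps_k\le C|H_k|^2$. In particular $H_k\ne0$. By \eqref{law}, $|m_k|\le C|H_k|^2$ and
\[
-\mathcal Q(H_k)=\delta\,m_k\cdot\Lambda_k+o(|H_k|^2)=\delta\,m_k\cdot\Lambda+o(|H_k|^2).
\]
As $m_k\cdot\Lambda\ge0$, this contradicts Theorem \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $\bar x_k\to0$ and $|\bar x_k|^\delta|\U(\bar x_k)|\to\infty$. Let $x_k$ maximize $(|\bar x_k|/2-|x-\bar x_k|)^\delta|\U(x)|$ over $|x-\bar x_k|\le|\bar x_k|/2$, and let $\mu_k=|\U(x_k)|^{-1/\delta}$. The corresponding rescalings of $\U$ have norm $1$ at $y=0$, and are bounded by $2^\delta$ on balls that exhaust $\R^n$. By elliptic estimates and Theorem \ref{class}, a subsequence converges in $C^1_{loc}$ to a bubble. After moving $x_k$ by $O(\mu_k)$ and multiplying $\mu_k$ by a constant, the limit is $\omega\Lambda$.

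Take $\U_k=\U$ and $\rho_k=2|x_k|+\mu_k^{1/4}$. Then $\mathcal E_k=0$ by Lemma \ref{dist}, and $(\mu_k/\rho_k)^{n-2}\le\mu_k^{3\delta/2}=o(\beta_k)$. This is a concentrating sequence, which is impossible.
\end{proof}

\subsection{The Pohozaev invariant and the lower bound}\label{poh}
We pass to the cylinder and set $w(t)=\fint_{\Sp^{n-1}}\sum_iv_i(t,\theta)\,d\theta$. By Theorem \ref{upper}, $w$ is bounded for large $t$, and $|\Delta_gu|\le C|x|^{-2}u$. The Harnack inequality for $u$ and Schauder estimates for $\U$ give
\begin{equation}\label{har}
|\V(s,\theta)|\asymp w(t)\quad\text{for }|s-t|\le1,\qquad|\nabla\V|+|\nabla^2\V|\le Cw .
\end{equation}
Since $g_{ij}=\delta_{ij}+O(|x|^2)$, the system becomes
\begin{equation}\label{cyl}
\V_{tt}+\Delta_\theta\V-\delta^2\V+F(\V)=O(e^{-2t}w).
\end{equation}
For any $t_k\to\infty$, a subsequence of $\V(t_k+\cdot,\cdot)$ converges in $C^1_{loc}$ to one of the solutions in Theorem \ref{class}. We call these the \emph{limits} of $\V$.

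We use the Pohozaev integral together with the angular momentum, which also appears in \cite{CDS,GKS}:
\[
P(t)=\frac12\fint_{\Sp^{n-1}}\big(|\V_t|^2-|\nabla_\theta\V|^2-\delta^2|\V|^2+\delta^2|\V|^{p+1}\big),\qquad J(t)=\fint_{\Sp^{n-1}}\V\wedge\V_t .
\]
By \eqref{cyl}, $P'$ and $J'$ are $O(e^{-2t})$. So the \emph{Pohozaev invariant} $P(\U)=\lim_{t\to\infty}P(t)$ exists. Every limit of $\V$ has a fixed direction in $\R^d$, so $J\to0$. Thus
\begin{equation}\label{PJ}
|P(t)-P(\U)|+|J(t)|\le Ce^{-2t}.
\end{equation}
The Pohozaev integral of every limit equals $P(\U)$. It is zero for the zero solution and for bubbles, and it is $\mathcal H<0$ for Fowler-type solutions. In particular $P(\U)\le0$.

As in \cite{CL,Ma}, we study $w$ where it is small.

\begin{lemma}\label{ode}
There are $\eps_0>0$ and $T_0$ such that $w''\ge\delta^2w/4$ whenever $t\ge T_0$ and $w(t)\le2\eps_0$. Suppose that $w\le\eps_0$ on an interval $I\subset[T_0,\infty)$ and that $w$ is monotone there. Then $w(t)\asymp w(s)e^{\pm\delta(t-s)}$ for $s,t\in I$, where the sign is that of $w'$ and the constants do not depend on $I$.
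\end{lemma}

\begin{proof}
Averaging \eqref{cyl} gives $w''=(\delta^2+q)w$ with $|q|\le C(w^{p-1}+e^{-2t})$. This proves the first assertion. On any $[a,b]\subset I$, the maximum principle then gives $w\le\eps_0(e^{-\delta(t-a)/2}+e^{-\delta(b-t)/2})$. Hence $\int_I|q|\le C$. The function $Y=\delta w\pm w'$ satisfies $\delta w\le Y\le Cw$ and $|Y'/Y\mp\delta|\le|q|/\delta$ on $I$. Integrating proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
If $P(\U)<0$, no limit of $\V$ is zero, and the lower bound follows from \eqref{har}. So suppose that $P(\U)=0$. Then every limit is zero or a bubble. We shall construct a concentrating sequence.

Since bubbles decay at both ends of the cylinder, the intervals on which $w\ge\eps_0$ have bounded length. On the other hand, we cannot have $w\le\eps_0$ on a half-line. Otherwise $w$ would be convex and bounded, hence nonincreasing. Lemma \ref{ode} would then give $w\le Ce^{-\delta t}$, and the origin would be removable.

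Therefore, for large $t$, the set $\{w<\eps_0\}$ is a union of infinitely many bounded intervals $(a_j,b_j)$. By strict convexity they have no finite accumulation point. We list them in increasing order, so that $0\le a_j-b_{j-1}\le C$. Let $t_j$ be the minimum point of $w$ in $(a_j,b_j)$, and let $w_j=w(t_j)$. By Lemma \ref{ode},
\begin{equation}\label{neck}
w_j\asymp e^{-\delta(t_j-a_j)}\asymp e^{-\delta(b_j-t_j)}.
\end{equation}

\claim{1} $w_j\to0$.

Otherwise a subsequence of the translates of $\V$ by $t_j$ converges to a bubble whose function $w$ has a strict local minimum at $0$. But on the cylinder a bubble is a constant vector times $\big((\mu^2+|\xi|^2)e^t+e^{-t}-2\theta\cdot\xi\big)^{-\delta}$. This increases up to a time independent of $\theta$, and decreases afterwards. So its average has no local minimum.

\claim{2} $w_j\le Ce^{-t_j}$.

By \eqref{har}, \eqref{cyl} and Claim 1, every subsequence of $\V(t_j+\cdot,\cdot)/w_j$ has a further subsequence that converges in $C^1_{loc}$. The limit corresponds to a nonnegative harmonic map on $\R^n\setminus\{0\}$, so it is $\mathbf ae^{\delta t}+\mathbf be^{-\delta t}$ with $\mathbf a,\mathbf b\in\R^d$. Since $w'(t_j)=0$, the entries of each of $\mathbf a$ and $\mathbf b$ add up to $1/2$. Along this subsequence
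\[
P(t_j)/w_j^2\to-2\delta^2\,\mathbf a\cdot\mathbf b,\qquad J(t_j)/w_j^2\to-2\delta\,\mathbf a\wedge\mathbf b .
\]
Two nonzero vectors cannot be both orthogonal and parallel. Hence $w_j^2\le C(|P(t_j)|+|J(t_j)|)$ for large $j$, and \eqref{PJ} proves the claim.

\medskip
By Claim 1 and \eqref{neck}, $t_j-t_{j-1}\to\infty$. So, by Claim 2, $w_j$ decays faster than any geometric sequence. We may therefore restrict $j$ to a subsequence along which $w_j/w_{j-1}\to0$. Put
\[
r_j=e^{-t_j},\qquad\mu_j=e^{-a_j},\qquad\rho_j=e^{-a_{j-1}},\qquad\U_j=\big(1-\chi(x/r_j)\big)\U .
\]
By Lemma \ref{ode}, $|\U|\asymp\mu_j^{-\delta}$ for $r_j\le|x|\le\mu_j$. So the maps $\mu_j^\delta\U_j(\mu_jy)$ are locally uniformly bounded. Away from $y=0$, a subsequence converges to a nonzero limit, which must be a bubble. After moving the center by $O(\mu_j)$ and multiplying the scale by a constant, we have \ref{C1}.

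From $w(a_{j-1})=\eps_0$, \eqref{har} and \eqref{neck} we get $\beta_j\asymp(\mu_j/\rho_j)^\delta\asymp w_{j-1}^2$. Hence $(\mu_j/\rho_j)^{n-2}=o(\beta_j)$. The residual $\mathcal E_j$ is supported in $\{r_j\le|x|\le2r_j\}$, where it is $O(r_j^{-2}\mu_j^{-\delta})$. Thus
\[
\mu_j^{-\delta}\|\mathcal E_j\|_{L^1}\le C(r_j/\mu_j)^{n-2}\le Cw_j^2=o(\beta_j).
\]
This is \ref{C2}, and we have contradicted Proposition \ref{none}.
\end{proof}

\section{Convergence to a Fowler-type solution}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{upper} and \ref{lower}, $|\V|\asymp1$ for large $t$. Every limit of $\V$ has the form $v(t+T)\Lambda$, where $v$ is a fixed Fowler solution of energy $P(\U)$. Write $\V=\bar\V+\Phi$, where $\bar\V(t)$ is the spherical average, and let $h(t)=\max_\theta|\Phi(t,\theta)|$. Then $h\to0$. Since $F$ is smooth away from zero, \eqref{cyl} splits into
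\begin{align}
\bar\V''-\delta^2\bar\V+F(\bar\V)&=O(h^2+e^{-2t}),\label{mean}\\
\Phi_{tt}+\Delta_\theta\Phi-\delta^2\Phi+F'(\bar\V)\Phi&=O(h^2+e^{-2t}).\label{osc}
\end{align}

\claim{1} $h(t)=O(e^{-3t/4})$.

Suppose that $h(t_k)e^{3t_k/4}\to\infty$. Let $s_k$ maximize $h(s)e^{-3|s-t_k|/4}$ over a fixed half-line. Then $h(s_k)e^{3s_k/4}\ge h(t_k)e^{3t_k/4}\to\infty$, so $s_k\to\infty$. Moreover $h(s_k+t)\le h(s_k)e^{3|t|/4}$. By \eqref{osc}, a subsequence of $\Phi(s_k+\cdot,\cdot)/h(s_k)$ converges in $C^1_{loc}$ to a nonzero Jacobi field along a limit of $\V$. This field has zero spherical means and is bounded by $e^{3|t|/4}$, contrary to Lemma \ref{jac}(i).

\claim{2} There are $T\in\R$ and $\Lambda\in\Sp^{d-1}_+$ such that $\bar\V(t)-v(t+T)\Lambda$ and its derivative are $O(e^{-3t/2})$.

By Claim 1 the right-hand side of \eqref{mean} is $O(e^{-3t/2})$, and hence so is $(\bar\V\wedge\bar\V')'$. Since $\bar\V\wedge\bar\V'\to0$, we get $(\bar\V/|\bar\V|)'=O(e^{-3t/2})$. Thus $\bar\V/|\bar\V|=\Lambda+O(e^{-3t/2})$ for some $\Lambda\in\Sp^{d-1}_+$. The function $\varrho=\bar\V\cdot\Lambda$ then satisfies
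\[
\varrho''-\delta^2\varrho+c_n\varrho^p=O(e^{-3t/2}).
\]
So $G=\mathcal H(\varrho,\varrho')-P(\U)$ satisfies $|G'|\le Ce^{-3t/2}|\varrho'|$, and $G\to0$.

If $v$ is constant, then $G\asymp(\varrho-v)^2+\varrho'^2$. Hence $|G'|\le Ce^{-3t/2}\sqrt G$, and $\sqrt G=O(e^{-3t/2})$, as required.

If $v$ is not constant, we use smooth coordinates $(\mathcal H,\vartheta)$ near its orbit, with $\vartheta\in\R/\mathbb Z$, in which the Fowler equation reads $\mathcal H'=0$, $\vartheta'=\gamma(\mathcal H)$. Along $(\varrho,\varrho')$ we have $G=O(e^{-3t/2})$, and therefore $\vartheta'=\gamma(P(\U))+O(e^{-3t/2})$. Integrating gives the claim.

\medskip
Replace $v$ by $v(\cdot+T)$. By \eqref{osc} and the two claims, $\mathcal J\Phi=O(e^{-3t/2})$. Lemma \ref{jac}(ii) now shows that $\V-v\Lambda$ and its gradient are $O(e^{-t})$. This proves \eqref{asym}.

\claim{3} If \ref{H1} holds and $u_i>0$, then $\Lambda_i>0$.

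For some $K>0$ we have $\Delta_gu_i\le(K-c_n|\U|^{p-1})u_i$ and $\Delta_gu\ge-(K+c_n|\U|^{p-1})u$. So $\varphi=u_i/u$ satisfies
\[
\mathcal M\varphi:=|x|^2\big(\Delta_g\varphi+2g(\nabla\log u,\nabla\varphi)-2K\varphi\big)\le0 .
\]
On functions of $t$ alone, $\mathcal M\psi=v^{-2}(v^2\psi')'+O(e^{-t})\psi'-2Ke^{-2t}\psi$. For $0\le\eps\le1$ let
\[
\psi_\eps(t)=1-\int_{t_0}^t(e^{-s/2}+\eps)v(s)^{-2}ds .
\]
If $t_0$ is large, independently of $\eps$, then $\mathcal M\psi_\eps\ge0$ and $\psi_0\ge1/2$ for $t\ge t_0$. For $\eps>0$ we have $\psi_\eps\to-\infty$, so the maximum principle gives $\varphi\ge\psi_\eps\min_{t=t_0}\varphi$. Letting $\eps\to0$ shows that $u_i/u$ is bounded away from zero. This proves the claim and the theorem.
\end{proof}

\begin{remark}\label{rate}
The error in \eqref{asym} cannot be improved to $o(|x|)$, even for flat $g$ and $A=0$. For small $a\in\R^n\setminus\{0\}$, the deformed Fowler solution of \cite{KMPS} is
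\[
|x|^{-\delta}\big|\theta-|x|a\big|^{-\delta}v\big(t+\log|\theta-|x|a|\big)=|x|^{-\delta}\big(v+(a\cdot x)(\delta v-v')+O(|x|^2)\big).
\]
Its relative oscillation on the sphere $|x|=r$ is comparable to $r$.
\end{remark}

\section{Solutions without Fowler asymptotics}\label{ex}

\subsection{Infinite towers in dimensions at least seven}
We superpose infinitely many bubbles, each concentrating near the top of the previous one. As for the finite towers of \cite{MPV,Pr}, the scales are chosen so that the interaction of each bubble with its predecessor balances the effect of the potential. Here the equation is fixed, and all the bubbles are found at once by a fixed point argument.

\begin{proof}[Proof of Theorem \ref{tower}]
Let $\lambda=\lambda_1-\kappa R_g(0)>0$, and let $\Lambda^*$ be the positive unit vector with $A_0\Lambda^*=\lambda\Lambda^*$. Note that $\delta>2$ and $1<p<2$. Given a small $\tau_0>0$, define for $k\ge0$
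\begin{equation}\label{sc}
\tau_{k+1}=\tau_k^{\delta/(\delta-2)},\qquad\lambda I_2\,\bar\mu_k^2=\delta I_1\omega(0)\,\tau_k^\delta,\qquad\sigma_k=\tau_k^{1/(2n)}.
\end{equation}
Then $\tau_{k+1}^\delta=\tau_k^\delta\tau_{k+1}^2$, and $\bar\mu_k=\tau_k\bar\mu_{k-1}$ for $k\ge1$. We set $\bar\mu_{-1}=\bar\mu_0/\tau_0$, which tends to zero with $\tau_0$. We use the weights and local norms
\[
\vartheta_k(y)=\min\big\{\tau_k^\delta\jy^{-4},\ \tau_k^2\jy^{2-n}\big\},\qquad[f](y)=\Big(\fint_{|z-y|<\jy/2}|f(z)|^{2n}dz\Big)^{\frac1{2n}}.
\]

The unknowns, for $k\ge0$, are $s_k\in\R$, $\zeta_k\in\R^n$, $e_k\perp\Lambda^*$ and $\phi_k\in W^{2,2n}_{loc}(\R^n;\R^d)$. They are subject to $e_0=0$ and
\begin{equation}\label{set}
|s_k|,|\zeta_k|,|e_k|\le\eta,\qquad|\phi_k|+\jy|\nabla\phi_k|+\jy^2[\nabla^2\phi_k]\le K\jy^2\vartheta_k .
\end{equation}
We shall choose $K$ large, then $\eta\le1/10$ small, and then $\tau_0$ small. Constants $C$, and those in $O(\cdot)$, do not depend on $k$, $K$, $\eta$ or $\tau_0$; constants $C_K$ may depend on $K$. We write $o(1)$ for quantities that tend to zero as $\tau_0\to0$ with $K$ and $\eta$ fixed, uniformly in $k$ and in the unknowns. Put
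\begin{gather*}
\mu_k=e^{s_k}\bar\mu_k,\qquad\Lambda_k=\frac{\Lambda^*+e_k}{|\Lambda^*+e_k|},\qquad W_k=\omega\Lambda_k,\qquad X_k(y)=\exp_{\mu_k\zeta_k}(\mu_ky),\\
D_k=\{|y|<4\sigma_k/\tau_k\},\qquad\chi_k(x)=\chi\Big(\frac x{\sigma_k\bar\mu_{k-1}}\Big),\qquad U_k=\mu_k^{-\delta}(W_k+\phi_k)\circ X_k^{-1}.
\end{gather*}
On $D_k$ we have $\mu_k\jy=o(1)$, $DX_k=\mu_k(Id+o(1))$, and
\begin{equation}\label{small}
|\phi_k|+\jy|\nabla\phi_k|\le CK\sigma_k^2\,\omega=o(1)\,\omega .
\end{equation}
Also $\operatorname{supp}\chi_k\subset X_k(D_k)\subset\{|x|\le5\sigma_k\bar\mu_{k-1}\}$. On the last set, $\chi_j=1$ and $|X_j^{-1}|<1$ for all $j<k$.

We look for a solution $\U=\sum_{k\ge0}\chi_kU_k$; the sum is locally finite for $x\ne0$. Let $\Sigma_k=\sum_{j<k}U_j$ on $X_k(D_k)$, and define
\begin{align*}
\Gamma_k={}&F(\Sigma_k+\chi_kU_k)-F(\Sigma_k)-\chi_k\big(F(\Sigma_k+U_k)-F(\Sigma_k)\big)\\
&+2g(\nabla\chi_k,\nabla U_k)+U_k\Delta_g\chi_k .
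\end{align*}
This error is supported in $\{\sigma_k\bar\mu_{k-1}\le|x|\le2\sigma_k\bar\mu_{k-1}\}$. Suppose that for every $k$
\begin{equation}\label{eqk}
(-\Delta_g+A)U_k=F(\Sigma_k+U_k)-F(\Sigma_k)+\Gamma_{k+1}\quad\text{in }X_k(D_k)\cap\{|x|<\bar\mu_0/2\}.
\end{equation}
Then $(-\Delta_g+A)(\chi_kU_k)=F(\Sigma_k+\chi_kU_k)-F(\Sigma_k)-\Gamma_k+\Gamma_{k+1}$ there. The sum over $k$ telescopes, and $\Gamma_0=0$ for $|x|<\bar\mu_0/2$. So $\U$ solves \eqref{S} for $0<|x|<\bar\mu_0/2$.

Let $g_k$ and $A_k$ be the metric and potential rescaled by $X_k$, and let $E_k$ be the residual of $W_k$. Put $S_k=\mu_k^\delta\Sigma_k\circ X_k$ and $\tilde\Gamma_k=\mu_k^{\delta+2}\Gamma_{k+1}\circ X_k$. In the variable $y$, the equation in \eqref{eqk} reads $\Lc_{\Lambda_k}\phi_k=f_k$, where
\begin{align*}
f_k&=1_{D_k}\big(N_k-E_k+(\Delta_{g_k}-\Delta-A_k)\phi_k+\tilde\Gamma_k\big),\\
N_k&=F(W_k+\phi_k+S_k)-F(S_k)-F(W_k)-F'(W_k)\phi_k .
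\end{align*}
We have $S_0=0$. For $k\ge1$ the term $j=k-1$ dominates $\Sigma_k$ and its gradient, and $X_{k-1}^{-1}\circ X_k=-\zeta_{k-1}+o(1)$ on $D_k$. With $t_k=\mu_k/\mu_{k-1}=\tau_ke^{s_k-s_{k-1}}$, this gives, uniformly on $D_k$,
\begin{equation}\label{Sk}
S_k=t_k^\delta\big(\omega(\zeta_{k-1})\Lambda_{k-1}+o(1)\big),\qquad\partial_jS_k=t_k^{\delta+1}\big(-\partial_j\omega(\zeta_{k-1})\Lambda_{k-1}+o(1)\big).
\end{equation}

\claim{1} $[f_k]\le C\vartheta_k$ if $\tau_0$ is small.

Since $F'$ is H\"older continuous with exponent $p-1$, we have
\[
|F(a+b)-F(a)-F(b)|\le C\min\{|a|^{p-1}|b|,\ |a||b|^{p-1}\}.
\]
For $a=W_k+\phi_k$ and $b=S_k=O(\tau_k^\delta)$, the right-hand side is at most $C\vartheta_k$. By \eqref{small}, $|F(W_k+\phi_k)-F(W_k)-F'(W_k)\phi_k|=o(1)\omega^{p-1}|\phi_k|=o(1)\vartheta_k$. So $|N_k|\le C\vartheta_k$. Next, $|E_k|\le C\mu_k^2\omega\le C\vartheta_k$ by \eqref{res} and \eqref{sc}. Also
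\begin{equation}\label{pert}
\big[1_{D_k}(\Delta_{g_k}-\Delta-A_k)\phi_k\big]\le CK\mu_k^2\jy^2\vartheta_k ,
\end{equation}
and $\mu_k\jy=o(1)$ wherever the left-hand side is not zero.

Finally, let $\ell=\sigma_{k+1}\bar\mu_k$. On the support of $\Gamma_{k+1}$ we have $|\Sigma_{k+1}|\le C\mu_k^{-\delta}$ and $|U_{k+1}|+\ell|\nabla U_{k+1}|\le C\mu_{k+1}^\delta\ell^{2-n}\le C\mu_k^{-\delta}$. Hence $\tilde\Gamma_k$ is supported in $\{|y|<1\}$, and
\begin{equation}\label{gam}
|\tilde\Gamma_k|\le C\tau_{k+1}^\delta\sigma_{k+1}^{-n}=C\tau_k^\delta\tau_{k+1}^{3/2}\le C\tau_k^{\delta+3/2}.
\end{equation}
This proves Claim 1.

\medskip
Let $\Psi_k\in\K_{\Lambda_k}$ be the element for which $\tilde f_k=f_k-1_{\{1<|y|<2\}}\Psi_k$ is orthogonal to $\K_{\Lambda_k}$. Then $|\Psi_k|\le C\int\vartheta_k\omega\le C\tau_k^\delta$, so $[\tilde f_k]\le C\vartheta_k$. Define
\[
\hat\phi_k=\int G_{\Lambda_k}(\cdot,z)\tilde f_k(z)\,dz,\qquad\text{so that}\quad\Lc_{\Lambda_k}\hat\phi_k=\tilde f_k .
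\]
For $2<a<n$ we have $\int|y-z|^{2-n}\langle z\rangle^{-a}dz\le C\jy^{2-a}$. We use this with $a=4$ and $a=n-2$, and use H\"older's inequality on $\{|z-y|<\jy/2\}$. The result is $|\hat\phi_k|\le C\jy^2\vartheta_k$. By interior $W^{2,2n}$ estimates, $\hat\phi_k$ satisfies the bound in \eqref{set} with a constant that does not depend on $K$. We take $K$ to be that constant.

It remains to make $\Psi_k$ vanish for $k\ge1$. Let $\pi_k$ and $\pi^*$ be the orthogonal projections onto $\Lambda_k^\perp$ and $(\Lambda^*)^\perp$. For $k\ge1$ set
\begin{gather*}
\Pi_k^1=-\frac1{2\delta\omega(0)I_1t_k^{\delta+1}}\int(f_k\cdot\Lambda_k)\nabla\omega\,dy,\qquad\Pi_k^2=\frac1{\lambda I_2\bar\mu_k^2}\int(f_k\cdot\Lambda_k)Z\,dy,\\
\Pi_k^3=\frac\delta{\lambda I_2\bar\mu_k^2}\,\pi^*\pi_k\int f_k\,\omega\,dy .
\end{gather*}
Since $\pi^*$ is injective on $\Lambda_k^\perp$, we have $\Psi_k=0$ if all three vanish. Let $\mathsf B$ be the restriction of $Id+\frac\delta\lambda(A_0-\lambda Id)$ to $(\Lambda^*)^\perp$. As $\lambda$ is the lowest eigenvalue of $A_0$ and is simple, $\|\mathsf B^{-1}\|<1$.

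\claim{2} Up to errors $O(\eta^2)+o(1)$,
\[
\Pi_k^1=\zeta_{k-1},\qquad\Pi_k^2=(\delta-2)s_k-\delta s_{k-1},\qquad\Pi_k^3=e_{k-1}-\mathsf Be_k .
\]

We first discard the small terms. Let $N_k'=N_k-F'(W_k)S_k$. By the H\"older continuity of $F'$, $|N_k'|\le C(|\phi_k|+|S_k|)^p\le C_K\tau_k^{\delta+2}$. By the proof of Claim 1, also $|N_k'|\le C\tau_k^\delta\jy^{-4}$. Splitting the integrals at $|y|=\tau_k^{-1/2}$ gives
\[
\int_{D_k}|N_k'|\,\omega\le C_K\tau_k^{\delta+1},\qquad\int_{D_k}|N_k'||\nabla\omega|\le C_K\tau_k^{\delta+3/2}.
\]
The term in \eqref{pert} contributes at most $C_K\mu_k^2\tau_k^2\int\jy^{6-2n}\le C_K\tau_k^{\delta+2}$ to each integral, since $n\geq 7$. The term in \eqref{gam} contributes $O(\tau_k^{\delta+3/2})$. So all of these change the $\Pi_k^i$ by $o(1)$, and only $F'(W_k)S_k-E_k$ remains.

The leading term in \eqref{res} is even in $y$. Hence $\int_{D_k}(E_k\cdot\Lambda_k)\nabla\omega\,dy=O(\mu_k^3)=o(\tau_k^{\delta+1})$, because $\delta>2$. By oddness and \eqref{Sk},
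\begin{align*}
\int_{D_k}\big(F'(W_k)S_k\cdot\Lambda_k\big)\nabla\omega\,dy&=c_n\int_{D_k}\big((S_k-S_k(0))\cdot\Lambda_k\big)\nabla(\omega^p)\,dy\\
&=I_1t_k^{\delta+1}\big((\Lambda_{k-1}\cdot\Lambda_k)\nabla\omega(\zeta_{k-1})+o(1)\big).
\end{align*}
Since $\nabla\omega(\zeta)=-2\delta\omega(0)\zeta+O(|\zeta|^3)$ and $\Lambda_{k-1}\cdot\Lambda_k=1+O(\eta^2)$, this gives the first formula. By \eqref{Sk}, \eqref{res}, \eqref{mom} and \eqref{sc},
\begin{align*}
\Pi_k^2&=e^{\delta(s_k-s_{k-1})}\frac{\omega(\zeta_{k-1})}{\omega(0)}\,\Lambda_{k-1}\cdot\Lambda_k-\frac{e^{2s_k}}\lambda A_0\Lambda_k\cdot\Lambda_k+o(1),\\
\Pi_k^3&=e^{\delta(s_k-s_{k-1})}\frac{\omega(\zeta_{k-1})}{\omega(0)}\,\pi^*\pi_k\Lambda_{k-1}-\frac{\delta e^{2s_k}}\lambda\pi^*\pi_kA_0\Lambda_k+o(1).
\end{align*}
Up to $O(\eta^2)$ we have $A_0\Lambda_k\cdot\Lambda_k=\lambda$, $\pi_k\Lambda_{k-1}=e_{k-1}-e_k$ and $\pi_kA_0\Lambda_k=(A_0-\lambda Id)e_k$. The other two formulas follow.

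\medskip
Consider the map that keeps $e_0=0$ and, for all $k\ge1$, replaces
\[
\phi_{k-1}\mapsto\hat\phi_{k-1},\quad\zeta_{k-1}\mapsto\zeta_{k-1}-\Pi_k^1,\quad s_{k-1}\mapsto s_{k-1}+\delta^{-1}\Pi_k^2,\quad e_k\mapsto e_k+\mathsf B^{-1}\Pi_k^3 .
\]
By Claim 2, the new parameters are $0$, $\frac{\delta-2}\delta s_k$ and $\mathsf B^{-1}e_{k-1}$, up to $O(\eta^2)+o(1)$. So the map preserves the set \eqref{set} if first $\eta$ and then $\tau_0$ are small.

Give this set the product topology, with the $C^1_{loc}$ topology for each $\phi_k$. It is then a compact convex subset of a Fr\'echet space. The map is continuous. Indeed, along a convergent sequence in the set, each $\phi_k$ converges weakly in $W^{2,2n}_{loc}$. Each $f_k$ involves only finitely many unknowns and is affine in $\nabla^2\phi_k$, so it converges weakly in $L^{2n}(D_k)$. Hence $\hat\phi_k$ converges pointwise, and then in $C^1_{loc}$ by compactness.

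The Schauder--Tychonoff theorem now provides a fixed point. At this point $\Psi_k=0$ for $k\ge1$. The term containing $\Psi_0$ is supported in $X_0(\{1\le|y|\le2\})$, which does not meet $\{|x|<\bar\mu_0/2\}$. So \eqref{eqk} holds for all $k\ge0$, and $\U$ is a solution. It is $C^2$ by elliptic regularity.

Since $\Lambda^*$ is positive and $\eta$ is small, \eqref{small} shows that each component satisfies
\[
|x|^\delta u_i(x)\asymp\sum_{k\ge0}\chi_k(x)\min\Big\{\frac{|x|}{\bar\mu_k},\frac{\bar\mu_k}{|x|}\Big\}^\delta .
\]
The right-hand side is bounded. For $k\ge1$ it is at least $1$ when $|x|=\bar\mu_k$, and it is $O(\tau_k^{\delta/2})$ when $|x|^2=\bar\mu_k\bar\mu_{k-1}$. Finally, $u_i\ge c\bar\mu_k^{-\delta}$ for $|x|\le\bar\mu_k$, so $\U$ is positive and singular.
\end{proof}

\subsection{Dimension six}
When $n=6$ the scalar nonlinearity is $6u^2$. So the interaction of a bubble with a smooth background can be absorbed exactly into the potential. The same mechanism underlies the exceptional role of this dimension in \cite{Dr,DH}.

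\begin{proof}[Proof of Proposition \ref{six}]
The function $u_*=16(4-|x|^2)^{-2}$ satisfies $\Delta u_*=6u_*^2$. For $k\ge1$ let $x_k=(2^{-k},0,\dots,0)$ and
\[
b_k(x)=\chi\big(2^{k+3}(x-x_k)\big)\,\mu_k^{-2}\omega\Big(\frac{x-x_k}{\mu_k}\Big),\qquad h_k=\frac{\Delta b_k+6b_k^2}{u_*+b_k}.
\]
The $b_k$ have disjoint supports. The function $h_k$ is supported in $\{2^{-k-3}\le|x-x_k|\le2^{-k-2}\}$, and for fixed $k$ it tends to zero in $C^\infty$ as $\mu_k\to0$. Choose $\mu_k\le4^{-k}$ so that $\|h_k\|_{C^k}\le2^{-k}$. Then $h=12u_*+\sum_kh_k$ is smooth in $B_1$, and $u=u_*+\sum_kb_k$ satisfies
\[
\Delta u+6u^2=12u_*u+\sum_k(\Delta b_k+6b_k^2)=hu\quad\text{in }\Omega .
\]
Moreover $|x_k|^2u(x_k)\ge4^k$, while $u(-x_k)\to1$. For any positive unit vector $\Lambda$, the map $\U=u\Lambda$ is the required solution.
\end{proof}

\end{document}
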